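\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Tauber's theorem for Voronoi means: the sharp remainder and the admissible weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zacharovas proved a Tauberian inequality for Voronoi means with weights generated by $\exp\sum d_kz^k/k$, where $0<d^-\le d_k\le d^+$. Its exponent is $\min\{d^-,1\}$. We show that the optimal exponent is $d^-$. We then drop the assumptions on $d_k$ and find, for each exponent in $(0,1)$, all Voronoi methods that satisfy the inequality. We also answer his question on the scope of Tauber's asymptotic formula, by necessary and sufficient conditions, for all Voronoi methods whose $d_k$ are either bounded or non-negative. An application to multiplicative functions on permutations is given.
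\end{abstract}

\noindent\emph{Key words}: Tauberian remainder theorems, Voronoi means, N\"orlund means, Hal\'asz's method, weighted permutations.

\section{Introduction}
\subsection{Tauberian theorems for Voronoi means}

By Tauber's theorem \cite{tauber}, an Abel summable series $\sum a_k$ converges precisely when $\sum_{k\le n}ka_k=o(n)$. We study the analogue in which convergence is replaced by Voronoi (N\"orlund) summability \cite{hardy}.

Let $p_0=1,p_1,p_2,\ldots$ be positive numbers such that $p(z)=\sum p_nz^n$ converges for $|z|<1$. Define real numbers $d_k$ by the expansions at the origin
\[
p(z)=\exp\Bigl\{\sum_{k\ge1}\frac{d_k}kz^k\Bigr\},\qquad D(z)=\frac{zp'(z)}{p(z)}=\sum_{k\ge1}d_kz^k .
\]
For $g(z)=\sum a_kz^k$ put
\[
T_n(g)=\frac1{p_n}\sum_{k=0}^na_kp_{n-k},\qquad S(g;n)=\sum_{k=0}^nka_kp_{n-k},\qquad \eps_n=\frac{S(g;n)}{np_n},
\]
with $\eps_0=0$. The means $T_n(g)$ define a \emph{Voronoi method} when $p_n$ is non-decreasing. Tauber's case is $p_n\equiv1$.

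We call $g$ \emph{admissible} if the series $\sum S(g;n)z^n=zg'(z)p(z)$ converges for $|z|<1$. Such a $g$ continues analytically along $[0,1)$, and $g(x)$ denotes this continuation. If $p$ has no zeros in the unit disc, as happens when the $d_k$ are bounded or non-negative, admissible simply means analytic in the disc.

We say that the weights have property (T) if, for every admissible $g$,
\begin{equation}
\eps_n\to0\quad\Longrightarrow\quad T_n(g)=g(e^{-1/n})+o(1).\tag{T}
\end{equation}
They have the stronger property (I$_\theta$), where $\theta>0$, if there is a constant $c$ such that for all admissible $g$ and all $n\ge1$
\begin{equation}
\bigl|T_n(g)-g(e^{-1/n})-\eps_n\bigr|\le c\Biggl(\sum_{j\le n}\frac{|\eps_j|}j\Bigl(\frac jn\Bigr)^{\theta}+\sum_{j>n}\frac{|\eps_j|p_je^{-j/n}}{p(e^{-1/n})}\Biggr).\tag{I$_\theta$}
\end{equation}

\begin{thmA}[Zacharovas \cite{zach}]
If $0<d^-\le d_k\le d^+$, then {\rm(I$_\theta$)} holds with $\theta=\min\{d^-,1\}$ and $c=c(d^-,d^+)$.
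\end{thmA}

The same paper asks how large the class of Voronoi methods with property (T) is. We know of no later improvement of Theorem A and of no answer to this question. Our first result gives the true exponent.

\begin{thm}\label{t1}
If $0<d^-\le d_k\le d^+$, then {\rm(I$_\theta$)} holds with $\theta=d^-$ and $c=c(d^-,d^+)$. For every pair $d^-<d^+$ this exponent is best possible.
\end{thm}

To go beyond this class, write $\Sigma_n=p_0+\cdots+p_n$ and consider weights with
\begin{equation}
\Sigma_n\ll np_n\qquad(n\ge1).\tag{R}
\end{equation}
Every Voronoi method satisfies (R). So do the weights of Theorem A, because of the recurrence
\begin{equation}\label{rec}
np_n=\sum_{k=1}^nd_kp_{n-k}.
\end{equation}
Call $\alpha>0$ a \emph{growth exponent} if $\Sigma_n/\Sigma_m\gg(n/m)^\alpha$ for $n\ge m\ge1$. If $\Sigma_n\le Anp_n$, then $\Sigma_{n-1}/\Sigma_n\le1-1/(An)$, so $1/A$ is a growth exponent. For a Voronoi method $\Sigma_n/(n+1)$ is non-decreasing, so $1$ is a growth exponent.

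The lower bound on $d_k$ will be replaced by the following condition: there is a constant $B$ such that
\begin{equation}
\sum_{m<k\le n}\frac{d_k(1-\cos kt)}k\ge\theta\log\frac nm-B\tag{H$_\theta$}
\end{equation}
for all real $n\ge m\ge1$ and $1/m\le|t|\le\pi$.

\begin{thm}\label{t2}
Assume {\rm(R)}. Let $\alpha$ be a growth exponent and $0<\theta<\alpha$. Then {\rm(I$_\theta$)} holds if and only if the sequence $d_k$ is bounded and satisfies {\rm(H$_\theta$)}. In particular, this equivalence holds for every Voronoi method and every $\theta\in(0,1)$.

For arbitrary $\theta>0$ the same two conditions imply {\rm(I$_\theta$)} with $(j/n)^\theta$ multiplied by $\log(en/j)$. For no $\theta$ can this factor be replaced, in general, by a locally bounded function of $n/j$ that is $o(\log(n/j))$.
\end{thm}

For example, $p(z)=(1-z)^{-a}(1+z)^{-b}$ has $d_k=a+(-1)^kb$, and (H$_\theta$) holds exactly for $\theta\le a-\max\{b,0\}$. Thus the $d_k$ may vanish or be negative infinitely often. We shall see that the equivalence in Theorem \ref{t2} can fail both at $\theta=\alpha$ and for $\theta>\alpha$.

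The next two theorems concern the question from \cite{zach}. For bounded $d_k$, Tauber's theorem can only hold together with a power saving.

\begin{thm}\label{t3}
Assume {\rm(R)} and let $d_k$ be bounded. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] property {\rm(T)} holds;
\item[\rm(ii)] $T_n(g)\to A$ whenever $\eps_n\to0$ and $g(x)\to A\in\mathbb C$ as $x\uparrow1$;
\item[\rm(iii)] {\rm(H$_\theta$)} holds for some $\theta>0$;
\item[\rm(iv)] {\rm(I$_\theta$)} holds for some $\theta>0$.
\end{enumerate}
\end{thm}

For non-negative $d_k$ no bound need be assumed. As usual, $[z^n]$ extracts the $n$-th Taylor coefficient.

\begin{thm}\label{t4}
Let $d_k\ge0$ for all $k$. Then {\rm(R)} and {\rm(T)} both hold if and only if
\begin{equation}
\sum_{m=0}^{n-1}d_{n-m}p_m\log\frac{en}{m+1}\ll\Sigma_n\qquad(n\ge1)\tag{A}
\end{equation}
and, for some fixed $r$ and all large $n$,
\begin{equation}
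\sum_{i=1}^rn^{1-i}[z^n]D(z)^i\gg1.\tag{B}
\end{equation}
In particular, a Voronoi method with $d_k\ge0$ has property {\rm(T)} if and only if it satisfies {\rm(A)} and {\rm(B)}.
\end{thm}

The hypothesis $d_k\ge d^-$ of Theorem A corresponds to $r=1$. Not every regular Voronoi method has property (T). The function
\[
p(z)=\frac1{1-z}\exp\Bigl\{\sum_{\nu\ge1}\nu^{-2}z^{N_\nu}\Bigr\},\qquad N_\nu=2^{\nu^3},
\]
defines a method equivalent to ordinary convergence, but the term $m=0$ violates (A) along $n=N_\nu$.

One case of the question remains open. If the $d_k$ are unbounded and some are negative, then (I$_\theta$) always fails (Lemma \ref{bounded}), but we have no criterion for (T).

\subsection{Generating functions and related work}

As in \cite{zach}, we expand $g$ in the functions $\int z^{j-1}p(z)^{-1}dz$, and for Theorem \ref{t1} we split off the factor $(1-z)^{-\theta}$ from $p(z)$. The proof in \cite{zach} then estimates differences such as $p_{n+s}-p_n$, which cannot give an exponent above $1$. We estimate instead the maximum modulus of
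\[
p(z)\int_1^z\frac{w^{j-1}}{p(w)}\,dw .
\]
We pass from this maximum to the coefficients by Parseval's identity for the logarithmic derivative. That device is due to Hal\'asz \cite{halasz}. It was developed for power series by Manstavi\v cius \cite{man02,man09} and by Granville, Harper and Soundararajan \cite{ghs}, whose bounds contain a similar logarithm. The sum in (H$_\theta$) is familiar from these works. The step from boundedness to power decay in Theorem \ref{t3} is modelled on Perron's stability theorem \cite{perron}, and Theorem \ref{t4} uses Doeblin's minorization argument for Markov chains.

Bingham and Gashi \cite{bg} prove Tauberian theorems for generalized Voronoi means under different Tauberian conditions, mostly with regularly varying weights. Irregular sequences $d_k$ that converge in an average sense are studied by coupling in \cite{bn,bp}, with a view to limit laws for combinatorial structures.

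\subsection{Random permutations}

Let $d_k\ge0$ and $d_1>0$. Give each permutation of $n$ letters a probability proportional to the product of $d_k$ over its cycles, $k$ being the cycle length. A multiplicative function $f$ is the corresponding product of given numbers $\hat f(k)$. Its mean value is (see \cite[\S2.2]{zach})
\begin{equation}\label{mean}
M_n^d(f)=T_n(g),\qquad g(z)=\exp\Bigl\{\sum_{k\le n}d_k\frac{\hat f(k)-1}kz^k\Bigr\}.
\end{equation}
Estimates for $M_n^d(f)-g(1)$ under $0<d^-\le d_k\le d^+$ were given in \cite{man02} and sharpened in \cite[Theorem 3]{zach}. For $d^-\ge1$ the latter bound contains the term $n^{-1}\sum_{k\le n}|\hat f(k)-1|\log(en/k)$. We remove the logarithm for $d^->1$, and we allow forbidden cycle lengths.

\begin{thm}\label{t5}
Let $0\le d_k\le d^+$ and $d_1>0$, assume {\rm(H$_\delta$)}, and fix $0<\theta<\delta$. Uniformly in $n$ and in $f$ with $|\hat f(k)|\le1$,
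\[
M_n^d(f)=\exp\Bigl\{\sum_{k\le n}d_k\frac{\hat f(k)-1}k\Bigr\}+O\bigl(\mu_n^{\min\{\theta,1\}}\bigr),\qquad \mu_n=\frac1n\sum_{k\le n}|\hat f(k)-1|.
\]
In particular, the error is $O(\mu_n)$ if $1<d^-\le d_k\le d^+$.
\end{thm}

The order $\mu_n$ is attained for $d_k\equiv d>1$, $\hat f(n)=0$ and $\hat f(k)=1$ for $k<n$. Permutations with only odd cycles are covered with $\delta=1/2$.

\section{Proofs}
\subsection{The Tauberian inequality}

Put $F(s)=p(e^{-s})$ for $\Re s>0$, and $P(y)=F(1/y)$, $P(0)=1$. Clearly
\begin{equation}\label{tail}
\Sigma_n\le eP(n),\qquad \sum_{m>n}p_me^{-m/y}\le e^{-n/(2y)}P(2y).
\end{equation}
Each of the conditions $\Sigma_{2n}\ll\Sigma_n$ and $P(2y)\ll P(y)$ implies $\Sigma_n\asymp P(n)$. For the first, sum the series for $P(n)$ over dyadic blocks. For the second, take $y=n/K$ in \eqref{tail} with a large constant $K$. Hence the two conditions are equivalent, and we call them \emph{doubling}.

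For $j\ge1$ let
\[
h_j(z)=\int_1^z\frac{w^{j-1}}{p(w)}\,dw,\qquad R(z)=p(z)h_j(z)=\sum_{m\ge0}R_mz^m,
\]
where the path leaves $1$ along the real axis. The dependence of $R$ on $j$ is suppressed. We have $S(h_j;n)=\mathbf 1_{n=j}$ and
\begin{equation}\label{ode}
zR'(z)=D(z)R(z)+z^j.
\end{equation}
Write $E_n(g)=T_n(g)-g(e^{-1/n})-\eps_n$. This functional vanishes on constants, and $g=g(0)+\sum_jS(g;j)(h_j-h_j(0))$. Therefore
\begin{equation}\label{expand}
E_n(g)=\sum_{j\ge1}S(g;j)E_n(h_j),\qquad
E_n(h_j)=\begin{cases}\dfrac{R_n}{p_n}-h_j(e^{-1/n}),&j<n,\\[2ex]
\displaystyle-\int_0^{e^{-1/n}}\frac{x^{j-1}}{p(x)}\,dx,&j\ge n.\end{cases}
\end{equation}
Since $p$ increases on $[0,1)$,
\begin{equation}\label{hj}
|h_j(e^{-1/n})|\le\frac1{nP(n)}.
\end{equation}

In Lemmas \ref{basic}--\ref{main} we assume $|d_k|\le d^+$. The implied constants depend only on $d^+$, $\theta$, $B$, and on the growth exponent and its constant where one is used. Let
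\[
\phi_t(y)=\frac{|F(1/y+it)|}{P(y)}\le1,\qquad Q(y)=\frac{P(y)}{y^\theta}.
\]

\begin{lem}\label{basic}
For $\sigma,\sigma'>0$ and real $t,t'$,
\begin{equation}\label{lip}
\Bigl|\log\frac{F(\sigma+it)}{F(\sigma'+it)}\Bigr|\le d^+\Bigl|\log\frac\sigma{\sigma'}\Bigr|,\qquad
\Bigl|\log\frac{F(\sigma+it)}{F(\sigma+it')}\Bigr|\le d^+\frac{|t-t'|}\sigma .
\end{equation}
Moreover $np_n\ll\Sigma_n\asymp P(n)$, and for $j\ge y\ge1$
\begin{equation}\label{int}
\int_{1/y}^\infty\frac{e^{-ju}\,du}{|F(u+it)|}\ll\frac{e^{-j/y}}{j|F(1/y+it)|},\qquad |h_j(0)|\ll\frac1{jP(j)}.
\end{equation}
Condition {\rm(H$_\theta$)} is equivalent to
\begin{equation}\label{decay}
\phi_t(l)\ll(m/l)^\theta\phi_t(m)\qquad(l\ge m\ge1,\ 1/m\le|t|\le\pi).
\end{equation}
It implies $Q(m)\ll Q(l)$ for $l\ge m\ge1$, so that $\theta$ is a growth exponent.
\end{lem}

\begin{proof}
We have $|F'(s)/F(s)|\le d^+/\Re s$. This gives \eqref{lip}, and hence doubling. The bound for $np_n$ comes from \eqref{rec}.

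In the integral put $u=1/y+v/j$. Then $|F(1/y+it)/F(u+it)|\le(1+v)^{d^+}$, which proves the first estimate in \eqref{int}. The second follows from the first and \eqref{hj}.

For $y\ge1$ we have $\log|F(1/y+it)|=\sum_{k\le y}d_kk^{-1}\cos kt+O(1)$, whence the equivalence with \eqref{decay}. Finally, averaging (H$_\theta$) over $1\le t\le\pi$ gives $\sum_{m<k\le l}d_k/k\ge\theta\log(l/m)-O(1)$.
\end{proof}

\begin{lem}\label{sup}
Assume {\rm(H$_\theta$)}. If $s=1/l+it$ with $l\ge j$ and $|t|\le\pi$, then
\[
|R(e^{-s})|\ll\min\Bigl\{|s|,\frac1j\Bigr\}\frac{Q(l)}{Q(j)}.
\]
\end{lem}

\begin{proof}
We start from
\[
R(e^{-s})=-\int_0^se^{-jw}\frac{F(s)}{F(w)}\,dw .
\]
Let $\tau=\min\{\max\{|t|,1/l\},1/j\}$. If $1/l\le u\le\tau$, then either $u=1/l$ or $u\le|t|$. So Lemma \ref{basic} gives
\begin{equation}\label{ratio}
\Bigl|\frac{F(s)}{F(u+it)}\Bigr|\ll\frac{Q(l)}{Q(1/u)}\ll\frac{Q(l)}{Q(j)}\qquad(1/l\le u\le\tau).
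\end{equation}

Suppose $|t|\le1/j$. Then $|t|\le\tau\le\min\{|s|,1/j\}$. Integrate along the polygon with vertices $0,\tau,\tau+it,s$, whose length is at most $3\tau$. On the first two sides $|F(w)|\gg F(\tau)\ge|F(\tau+it)|$, by monotonicity and \eqref{lip}. Hence \eqref{ratio} bounds the integrand on the whole path.

Suppose $|t|>1/j$, so that $\tau=1/j$. As $F(w)\to1$ when $\Re w\to\infty$, we may integrate from $0$ to $+\infty$ and return from $+\infty+it$ to $s$. By \eqref{int}, the real axis and the half-line ending at $\tau+it$ contribute $\ll j^{-1}|F(s)/F(\tau+it)|$. Now apply \eqref{ratio} to this term and to the remaining segment, whose length is at most $1/j$.
\end{proof}

\begin{lem}\label{blocks}
Assume {\rm(H$_\theta$)}. Then
\[
\sum_{m\le j}|R_m|\ll\frac1j,\qquad \sum_{l<m\le2l}|R_m|\ll\frac{Q(l)}{jQ(j)}\quad(l\ge j).
\]
\end{lem}

\begin{proof}
For $m\le j$ we have $R_m=h_j(0)p_m+\mathbf 1_{m=j}/j$, so the first bound follows from \eqref{int}. For $m>j$, equation \eqref{ode} gives $mR_m=[z^m]D(z)R(z)$. By Parseval's identity on $|z|=e^{-1/l}$,
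\[
\sum_{l<m\le2l}|mR_m|^2\ll\max_{|z|=e^{-1/l}}|R(z)|^2\sum_{k\ge1}d_k^2e^{-2k/l}\ll l\max_{|z|=e^{-1/l}}|R(z)|^2 .
\]
Apply the Cauchy--Schwarz inequality and Lemma \ref{sup}.
\end{proof}

Adding the dyadic blocks may cost a logarithm. The next lemma avoids this loss when $d_k\ge\theta$.

\begin{lem}\label{endpoint}
If $d_k\ge\theta>0$ for all $k$, then {\rm(H$_\theta$)} holds with $B=O(\theta)$, and
\[
\sum_{m\le n}|R_m|\ll\frac{Q(n)}{jQ(j)}\qquad(n\ge j).
\]
\end{lem}

\begin{proof}
Partial summation gives $\sum_{m<k\le n}k^{-1}\cos kt=O(1)$ for $1/m\le|t|\le\pi$. This proves (H$_\theta$).

Let $A_m=R_0+\cdots+R_m=[z^m]R(z)/(1-z)$. In the range of Lemma \ref{sup} we have $|1-e^{-s}|\gg|s|$. For $l\ge j$, Parseval's identity on $|z|=e^{-1/(2l)}$ therefore yields
\[
\sum_m|A_m|^2e^{-m/l}\ll\frac{Q(l)^2}{Q(j)^2}\int_{-\pi}^\pi\min\Bigl\{1,\frac1{j^2t^2}\Bigr\}dt\ll\frac{Q(l)^2}{jQ(j)^2}.
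\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Am}
\sum_m|A_m|e^{-m/l}\ll\Bigl(\frac lj\Bigr)^{1/2}\frac{Q(l)}{Q(j)}.
\end{equation}

Rewrite \eqref{ode} as
\[
mR_m=\mathbf 1_{m=j}+\theta A_{m-1}+\sum_{k=1}^m(d_k-\theta)R_{m-k}.
\]
Put $U(x)=\sum|R_m|x^m$ and $\tilde p(x)=(1-x)^\theta p(x)$. Take absolute values, multiply by $x^{m-1}$ and sum. Since $d_k-\theta\ge0$, we get
\[
\Bigl(\frac{U(x)}{\tilde p(x)}\Bigr)'\le\frac{1+\theta\sum_m|A_m|x^m}{\tilde p(x)}\qquad(0<x<1).
\]
Here $\tilde p(e^{-1/l})\asymp Q(l)$. Also $U(e^{-1/j})\ll1/j$, by Lemma \ref{blocks} and the bound $Q(l)/Q(j)\le(l/j)^{d^+}$. Integrating from $e^{-1/j}$ to $e^{-1/n}$ and using \eqref{Am}, we find
\[
\frac{U(e^{-1/n})}{Q(n)}\ll\frac1{jQ(j)}+\frac1{Q(j)}\int_j^\infty\Bigl(\frac lj\Bigr)^{1/2}\frac{dl}{l^2}\ll\frac1{jQ(j)}.
\]
The sum in the lemma is at most $eU(e^{-1/n})$.
\end{proof}

\begin{lem}\label{main}
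Assume {\rm(H$_\theta$)}. For every admissible $g$,
\[
p_n|E_n(g)|\ll\frac{P(n)}n\sum_{j\le n}\frac{|S(g;j)|}{jP(j)}\Bigl(\frac jn\Bigr)^\theta L\Bigl(\frac nj\Bigr)+\frac1n\sum_{j>n}\frac{|S(g;j)|}je^{-j/n},
\]
where $L(u)=\log(eu)$. One may take $L=1$ if some growth exponent exceeds $\theta$, or if $d_k\ge\theta$ for all $k$.
\end{lem}

\begin{proof}
We use \eqref{expand}. For $j\ge n$, Lemma \ref{basic} gives $p_nE_n(h_j)\ll e^{-j/n}/(nj)$. For $j<n$ we claim that
\[
|R_n|\le\frac{d^+}n\sum_{m<n}|R_m|\ll\frac{Q(n)}{njQ(j)}L\Bigl(\frac nj\Bigr).
\]
The first inequality follows from \eqref{ode}. For the second, add the bounds of Lemma \ref{blocks} over $l=2^\nu j<n$, using $Q(l)\ll Q(n)$. If $\alpha>\theta$ is a growth exponent, use $Q(l)\ll(l/n)^{\alpha-\theta}Q(n)$ instead. If $d_k\ge\theta$, use Lemma \ref{endpoint}. Finally, \eqref{hj} gives $p_nh_j(e^{-1/n})\ll n^{-2}\ll Q(n)/(njQ(j))$.
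\end{proof}

Under (R) we have $np_n\asymp P(n)$. Hence Lemma \ref{main} proves both sufficiency statements of Theorem \ref{t2}.

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{rec}, $\Sigma_n\le(1+1/d^-)np_n$. So the inequality follows from Lemmas \ref{endpoint} and \ref{main} with $\theta=d^-$.

For optimality take $p(z)=(1-z)^{-a}(1+z)^{-b}$ with $a\pm b=d^\pm$, so that $b>0$. Let $g=h_1$. If (I$_\theta$) held with $\theta>a-b$, then \eqref{expand} and \eqref{hj} would give
\[
R_n\ll n^{a-1-\theta}+n^{-2}=o(n^{b-1}).
\]
Thus $R(-x)=o((1-x)^{-b})$ as $x\uparrow1$. This is false, because $h_1(-x)$ tends to $-\int_{-1}^1(1-u)^a(1+u)^b\,du\ne0$.
\end{proof}

\subsection{Necessity of the conditions}

\begin{lem}\label{bounded}
If {\rm(I$_\theta$)} holds for some $\theta>0$, then $|d_k|\le(1+e)c$ for all $k$.
\end{lem}

\begin{proof}
For $n\ge j$ the inequality gives $|E_n(h_j)|\le c/(j^2p_j)$. Taking $n=j$ and using the monotonicity of $p(x)$, we obtain
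\[
\int_0^1\frac{x^{j-1}}{p(x)}\,dx\le e\int_0^{e^{-1/j}}\frac{x^{j-1}}{p(x)}\,dx\le\frac{ec}{j^2p_j}.
\]
Let $1/p(z)=\sum q_sz^s$ near the origin, fix $k\ge1$, and take $n=j+k$. Then
\[
E_n(h_j)=\frac{v_{k,j}}{p_n}-\int_0^{e^{-1/n}}\frac{x^{j-1}}{p(x)}\,dx,\qquad v_{k,j}=\sum_{s=0}^k\frac{p_{k-s}q_s}{s+j}.
\]
Hence $j^2|v_{k,j}|\le(1+e)c\,p_{j+k}/p_j$. Since $\sum_sp_{k-s}q_s=0$ and $\sum_ssp_{k-s}q_s=-d_k$, we have $j^2v_{k,j}\to d_k$ as $j\to\infty$. Also $\liminf_jp_{j+k}/p_j\le1$, because $p(z)$ converges in the unit disc.
\end{proof}

Next we construct test functions that isolate one frequency and one scale.

\begin{lem}\label{test}
Let $|d_k|\le d^+$. There is an integer $N=N(d^+)$ with the following property. For every integer $y\ge1$ and every $0<|t|\le\pi$ there is an admissible $g=g_{y,t}$, continuous on $[0,1]$ and with $g(0)=0$, such that
\begin{enumerate}
\item[\rm(a)] $S(g;j)\ll P(y)$, and $S(g;j)=0$ unless $y\le j\le3Ny$;
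\item[\rm(b)] $g(x)\ll1/(y|t|)$ for $0\le x\le1$;
\item[\rm(c)] $|g(e^{-1/l-it})|\gg1/\phi_t(y)$ for $l\ge2y$.
\end{enumerate}
The implied constants depend only on $d^+$.
\end{lem}

\begin{proof}
Define $g$ by $g(0)=0$ and $zg'(z)p(z)=P(y)W(ze^{it})$, where
\[
W(z)=\frac{1-z^y}{1-z}\bigl(4z^y(1-z^y)\bigr)^N.
\]
The coefficients of $W$ are at most $8^N$ in modulus, which gives (a). For $0\le x\le1$ we have $|1-xe^{it}|\gg|t|$, so $W(xe^{it})\ll_Nx^y/|t|$. Thus (b) follows from the second bound in \eqref{int}.

Put $\psi(v)=4e^{-v}(1-e^{-v})$ and $\beta(v)=y^{-1}\sum_{0\le k<y}e^{-kv/y}$, so that $e^{-v}\le\beta(v)\le1$. Let $v_0=\log2$ and $\rho(v)=F(v_0/y+it)/F(v/y+it)$. Radial integration gives
\[
g(e^{-1/l-it})=\frac{P(y)}{F(v_0/y+it)}\int_{y/l}^\infty\beta(v)\rho(v)\psi(v)^N\,dv .
\]
Let $\lambda_N$ be the probability measure on $(0,\infty)$ proportional to $\psi(v)^Ndv$. By \eqref{lip} and $y/l\le1/2$,
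\[
\Bigl|\int_{y/l}^\infty\beta\rho\,d\lambda_N\Bigr|\ge\int_{1/2}^\infty e^{-v}d\lambda_N-\int_0^\infty\Bigl(\max\Bigl\{\frac v{v_0},\frac{v_0}v\Bigr\}^{d^+}-1\Bigr)d\lambda_N .
\]
The function $\psi$ has its unique maximum at $v_0>1/2$. The last integrand vanishes at $v_0$ and is integrable against $\psi^N$ for $N>d^+$. So the right side, which depends only on $N$ and $d^+$, tends to $1/2$ as $N\to\infty$. Fix $N$ for which it exceeds $1/4$. Then (c) follows from \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Sufficiency was proved after Lemma \ref{main}.

\emph{1) Necessity.} Assume (I$_\theta$) with $\theta<\alpha$. By Lemma \ref{bounded} the $d_k$ are bounded, so $np_n\asymp P(n)$. Take $g=g_{y,t}$ with $y|t|\ge C_0$, where $C_0\ge1$ is a large constant. We claim that
\begin{equation}\label{Tn}
T_n(g)-g(1)\ll\min\{1,(y/n)^\theta\}\qquad(n\ge0).
\end{equation}
By (a), $\eps_j\ll1$. For $1\le n\le3Ny$ the right side of (I$_\theta$) is $\ll1+e^{-y/n}P(y)/P(n)\ll1$, and (b) applies. The case $n=0$ also follows from (b). For $n>3Ny$ we have $\eps_n=0$, and the right side of (I$_\theta$) is $\ll(y/n)^\theta$. Moreover, \eqref{hj} gives $g(1)-g(e^{-1/n})\ll yP(y)/(nP(n))\ll(y/n)^\theta$. This proves \eqref{Tn}.

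Let $z=e^{-1/l-it}$ with $l\ge2y$. Since $p(z)g(z)=\sum p_nT_n(g)z^n$,
\[
|p(z)|\,|g(z)-g(1)|\ll P(y)+\sum_{n>y}\frac{P(n)}n\Bigl(\frac yn\Bigr)^\theta e^{-n/l}\ll P(l)\Bigl(\frac yl\Bigr)^\theta .
\]
Here we used $P(n)\ll P(l)(n/l)^\alpha$ for $n\le l$ and $P(n)\le P(l)(n/l)^{d^+}$ for $n>l$. By (b), (c) and $\phi_t\le1$, we have $|g(z)-g(1)|\gg1/\phi_t(y)$ once $C_0$ is large. Hence $\phi_t(l)\ll(y/l)^\theta\phi_t(y)$. By \eqref{lip}, changing the argument of $\phi_t$ by a bounded factor changes its value by a bounded factor. So the choice $y=\lceil C_0m\rceil$ proves \eqref{decay}, that is, (H$_\theta$).

\emph{2) Sharpness of the logarithm.} Fix $\theta>0$ and put $\eta=\min\{\theta,1\}/2$. We take $d_k=\theta+b_k$ with $b_k=\pm\eta$, so that (R) holds. Write
\[
Y(z)=\exp\Bigl\{\sum_k\frac{b_k}kz^k\Bigr\}=\sum_mY_mz^m,\qquad (1-z)Y(z)=\sum_mZ_mz^m.
\]
Then $Z_m-b_m/m$ depends only on $b_1,\ldots,b_{m-1}$. Call $k$ special if $k=4^\nu-m$ with $\nu\ge2$ and $0\le m<4^\nu/\nu^2$. For such $k$ we have $m<k$, and we choose $b_k$ so that $b_kZ_m\ge0$. All other signs are chosen independently and uniformly at random. The special integers have a finite sum of reciprocals, and hence density zero.

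By a theorem of Paley and Zygmund \cite{pz}, the series $\sum\pm c_ke^{ikt}$ almost surely converges uniformly if $\sum c_k^2\log^2k<\infty$. So almost surely $\sum b_ke^{ikt}/k$ converges uniformly. Then $Y$ is bounded in the disc, (H$_\theta$) holds, and $p_n\asymp n^{\theta-1}$. The Parseval argument of Lemma \ref{blocks} gives
\begin{equation}\label{Y}
\sum_{l<m\le2l}|Y_m|\ll1.
\end{equation}

For each non-special $m$, whatever the earlier signs, one of the two choices of $b_m$ ensures $|Z_m|\ge\eta/m$. By the strong law of large numbers, almost surely $\sum_{m\le x}|Z_m|\gg\log x$ for large $x$. Fix a realization with all these properties. The recurrence $nY_n=\sum b_kY_{n-k}$ and \eqref{Y} show that, for large $n=4^\nu$,
\[
nZ_n=\sum_{m<n}b_{n-m}Z_m-Y_{n-1}=\eta\sum_{m<n/\nu^2}|Z_m|+O(\log\nu)\gg\log n .
\]

Now take $g(z)=(1-z)^{\theta+1}$. Then $S(g;j)=-(\theta+1)Y_{j-1}$ and $p_nE_n(g)=Z_n+O(1/n)$. The inequality with a factor $L(n/j)$ would give
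\[
nZ_n\ll1+\sum_{j\le n}\frac{|Y_{j-1}|}jL\Bigl(\frac nj\Bigr).
\]
By \eqref{Y}, $\sum|Y_{j-1}|/j<\infty$. So the right side is $o(\log n)$ if $L$ is locally bounded and $L(u)=o(\log u)$, a contradiction.
\end{proof}

The last example shows that sufficiency can fail at $\theta=\alpha$. Necessity can fail for $\theta>\alpha$. Indeed, for $p(z)=(1-z)^{-a}$ the function $R$ is a polynomial of degree $j$. Hence \eqref{expand}, \eqref{hj} and \eqref{int} give (I$_{a+1}$), although (H$_\theta$) is false for $\theta>a$.

\begin{proof}[Proof of Theorem \ref{t3}]
Theorem \ref{t2}, applied with a smaller $\theta$ if necessary, gives (iii)$\Rightarrow$(iv). The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate.

Assume (ii), and write $\|\cdot\|$ for the supremum norm of a sequence. For any weights,
\begin{equation}\label{gprime}
|g'(x)|\le\|\eps\|\,p'(x)/p(x)\qquad(0\le x<1).
\end{equation}
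Hence the admissible $g$ with $g(0)=0$, $\eps_n\to0$ and a finite limit at $1$ form a closed subspace of $c_0\times C[0,1]$, under the map $g\mapsto(\eps,g)$. On this space the continuous functionals $T_n$ converge pointwise. By the Banach--Steinhaus theorem,
\[
T_n(g)\ll\|\eps\|+\max_{[0,1]}|g|
\]
uniformly in $n$ and $g$.

Let $m\ge1/|t|$ and $J\ge0$ be integers, and put $l=2^{J+1}m$ and $z=e^{-1/l-it}$. Take $g=\sum_{\nu=0}^J\omega_\nu g_{2^\nu m,t}$, with $|\omega_\nu|=1$ chosen so that every term is positive at $z$. By (a), (b) and (R), we have $T_n(g)\ll1$. Thus $|p(z)g(z)|\ll P(l)$. Writing $x_\nu=1/\phi_t(2^\nu m)$, we deduce from (c) that
\[
x_0+\cdots+x_J\le Cx_{J+1},
\]
with $C$ independent of $m$, $t$ and $J$. The partial sums therefore grow by a factor of at least $1+1/C$ at each step, and $x_{J+1}\ge C^{-1}(1+1/C)^Jx_0$. In view of \eqref{lip}, this proves \eqref{decay} with $2^\theta=1+1/C$.
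\end{proof}

\subsection{Non-negative coefficients}

Here $d_k\ge0$, and the $d_k$ need not be bounded. Implied constants may depend on the weights. By \eqref{rec}, the numbers
\[
\Pi(n,m)=\frac{d_{n-m}p_m}{np_n}\quad(0\le m<n),\qquad\Pi(0,0)=1,
\]
with all other entries zero, form a stochastic matrix. The identity $z(pg)'=zg'p+Dpg$ says that the sequence $T=(T_n(g))$ satisfies
\begin{equation}\label{poisson}
T=\eps+\Pi T.
\end{equation}
Let $d_k^{(i)}=[z^k]D(z)^i$. Multiplying the entries along paths gives, for $m<n$,
\begin{equation}\label{paths}
\frac{p_m}{p_n}\,\frac{d^{(i)}_{n-m}}{n^i}\le\Pi^i(n,m)\le\frac{p_m}{p_n}\,\frac{d^{(i)}_{n-m}}{m^i},
\end{equation}
where the upper bound requires $m\ge1$. Put $u_n=T_n(g)-g(e^{-1/n})$, with the convention $e^{-1/0}=0$. Then
\begin{equation}\label{green}
u_n=\sum_{j\ge1}\bigl(G(n,j)-\widetilde G(n,j)\bigr)\eps_j,
\end{equation}
where
\[
G(n,j)=\sum_{i\ge0}\Pi^i(n,j),\qquad\widetilde G(n,j)=jp_j\int_0^{e^{-1/n}}\frac{x^{j-1}}{p(x)}\,dx .
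\]
For fixed $n$ both kernels are summable over $j\ge1$. Finally, under (R) a growth exponent exists, and summation over dyadic blocks gives
\begin{equation}\label{logmean}
\sum_{m\le y}p_m\log\frac{y+1}{m+1}\ll P(y)\qquad(y\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t4}]
\emph{1) Sufficiency.} Condition (A) gives $np_n\ll\Sigma_n$, and hence doubling. Let $\Pi^*=(\Pi+\cdots+\Pi^r)/r$. By (B) and \eqref{paths}, we have $\Pi^*(n,m)\gg p_m/(np_n)$ for large $n$ and $m\le n/2$. Summing over $m$ proves (R). So there is a constant $c_0>0$ such that
\[
\Pi^*(n,m)\ge c_0p_m/P(n)\qquad(n\ge n_0,\ m\le n/2).
\]

Put $y=n/K$ and $\lambda(m)=c_0p_me^{-m/y}/P(n)$. By \eqref{tail}, for a large constant $K$ at most a quarter of the mass of $\lambda$ lies on $m>n/2$. We may assume $n_0\ge K$. Then
\[
\sum_m|\Pi^*(n,m)-\lambda(m)|\le1-\frac{c_0P(y)}{2P(n)}\le1-\kappa
\]
with a constant $\kappa>0$. Thus, for every bounded sequence $v$ and $n\ge n_0$,
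\begin{equation}\label{doeblin}
|(\Pi^*v)_n|\le(1-\kappa)\|v\|+\frac{c_0}{P(y)}\Bigl|\sum_mp_me^{-m/y}v_m\Bigr|.
\end{equation}

Suppose that $\eps$ has finite support. Then $g$ is continuous on $[0,1]$ and $T$ is bounded by \eqref{poisson}, so $\|u\|<\infty$. By \eqref{gprime} and doubling,
\[
|g(e^{-1/w})-g(e^{-1/m})|\ll\|\eps\|\Bigl(1+\Bigl|\log\frac{w+1}{m+1}\Bigr|\Bigr)\qquad(w,m\ge0).
\]
Together with \eqref{poisson}, (A) and (R), this gives $\|u-\Pi u\|\ll\|\eps\|$. Hence $\|u-\Pi^*u\|\ll\|\eps\|$. Since $u_0=0$, it also follows that $u_n\ll\|\eps\|$ for $n<n_0$. Next,
\[
\sum_mp_me^{-m/y}u_m=\sum_mp_me^{-m/y}\bigl(g(e^{-1/y})-g(e^{-1/m})\bigr)\ll\|\eps\|P(y).
\]
Here the terms $m\le y$ are bounded by \eqref{logmean}, and the others contribute $\ll\|\eps\|P(2y)$. Now \eqref{doeblin} yields $\|u\|\le(1-\kappa)\|u\|+O(\|\eps\|)$, so that $\|u\|\ll\|\eps\|$. In other words,
\begin{equation}\label{rows}
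\sup_n\sum_{j\ge1}|G(n,j)-\widetilde G(n,j)|<\infty .
\end{equation}

By \eqref{green} and \eqref{rows}, it remains to prove $u_n\to0$ when $\eps$ has finite support. We may assume $g(1)=0$. By (A) and (R), $\Pi(n,m)\to0$ for each fixed $m$. So $\Pi$ maps null sequences to null sequences, and $T-\Pi^*T$ is a null sequence. Apply \eqref{doeblin} to $v_m=T_m\mathbf 1_{m>J}$. Its last term tends to zero, because $g(e^{-1/y})\to0$ and $P(y)\to\infty$. Hence
\[
\limsup_{n\to\infty}|T_n|\le(1-\kappa)\sup_{m>J}|T_m|.
\]
Letting $J\to\infty$ gives $T_n\to0$, as required.

\emph{2) Necessity.} Assume (R) and (T). The Banach--Steinhaus theorem gives \eqref{rows}. Thus $u$ is bounded whenever $\eps$ is bounded.

\emph{Doubling.} For $g(z)=-\log(1-z)$ we have $S(g;n)=\Sigma_{n-1}$, so $\eps$ is bounded. Hence $T_m=\log(m+1)+O(1)$. For $y\ge1$, the mean of $T_m$ under the probabilities $p_me^{-m/y}/P(y)$ is $g(e^{-1/y})=\log(y+1)+O(1)$. So $\log\frac{m+1}{y+1}$ has bounded mean. By \eqref{logmean} its negative part has bounded mean, and therefore so does its positive part. Consequently at least half of the mass lies on $m\le Cy$, for some constant $C$. It follows that $P(y/2)\ge e^{-C}P(y)/2$, which is doubling.

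Since $D(x)$ increases, we obtain for all $w>0$
\begin{equation}\label{Dbound}
D(e^{-1/w})\le2w\log\frac{P(2w)}{P(w)}\le C_1w.
\end{equation}

\emph{Condition {\rm(B)}.} For $j\le n$ we have $\widetilde G(n,j)\ge p_j/(eP(j))\gg1/j$. Let $\Lambda$ be a large constant, and let $n$ be large. Consider the disjoint intervals $(y,2y]$, where $y$ is a power of $2$ and $n/\Lambda\le y\le n/4$. On one of them the sum in \eqref{rows} is $O(1/\log\Lambda)$. If $\Lambda$ is large enough, then $G(n,j)\gg1/y$ for all but $y/100$ integers $j$ of this interval. Fix such a $\Lambda$.

We also have $p_j\le100\Sigma_n/y$ with at most $y/100$ exceptions. So \eqref{paths} shows that
\begin{equation}\label{many}
\sum_{i\ge1}y^{-i}d^{(i)}_{n-j}\gg\frac{p_n}{\Sigma_n}\gg\frac1n
\end{equation}
for at least $0.98y$ integers $j\in(y,2y]$. On the other hand, \eqref{Dbound} with $w=y/(2C_1)$ gives
\begin{equation}\label{few}
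\sum_{k\le n}y^{-i}d_k^{(i)}\le e^{n/w}y^{-i}D(e^{-1/w})^i\ll2^{-i}.
\end{equation}
Summing the first inequality of \eqref{many} over $j$, we find
\begin{equation}\label{upper}
np_n\ll\Sigma_n .
\end{equation}

Put $b_r(k)=\sum_{i=1}^rn^{-i}d_k^{(i)}$. The convolution of $\ell$ copies of $b_r$ is at most $r^\ell b_{\ell r}$. By \eqref{few}, for a large constant $r_0$ the terms $i>r_0$ can supply half of the lower bound in \eqref{many} for at most $y/100$ values of $j$. Hence $b_{r_0}(k)\gg1/n$ for all but $0.03y$ of the integers $k\in[n-2y,n-y)$.

Every integer in
\[
I=[2n-7y/2,\;2n-5y/2]\subset[n,2n]
\]
is a sum of two integers from $[n-2y,n-y)$ in at least $y/2-1$ ways. At most $0.06y$ of these involve an exceptional integer. Therefore $b_{2r_0}(k)\gg1/n$ throughout $I$, an interval of length at least $n/\Lambda$.

Given a large integer $M$, apply this with $n=\lfloor M/(20\Lambda)\rfloor$. If $M/(\ell+1)\le2n$, then
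\[
\frac M\ell-\frac M{\ell+1}\le\frac{2n}{10\Lambda-1}<\frac n{3\Lambda}.
\]
So $M/\ell$ lies in the middle third of $I$ for some integer $\ell\le21\Lambda$. Choose $\ell-1$ integers freely within $y/(3\ell)$ of $M/\ell$. They lie in $I$, and so does the integer that completes their sum to $M$. This gives $\gg n^{\ell-1}$ representations of $M$ as a sum of $\ell$ elements of $I$. Hence $b_{2r_0\ell}(M)\gg1/n$. As $M\asymp n$ and $\ell$ is bounded, (B) follows.

\emph{Condition {\rm(A)}.} For $g=\log p$ we have $\eps_n=1$ for $n\ge1$. Thus $T_n=\log P(n)+O(1)$, and \eqref{poisson} gives
\[
\sum_{m<n}\Pi(n,m)\log\frac{P(n)}{P(m)}\ll1.
\]
If $\alpha$ is a growth exponent, then $\log(P(n)/P(m))\ge\alpha\log(n/(m+1))-O(1)$. Together with \eqref{upper}, this proves (A).
\end{proof}

\subsection{Random permutations}

\begin{lem}\label{lower}
If $0\le d_k\le d^+$, $d_1>0$ and {\rm(H$_\delta$)} holds for some $\delta>0$, then {\rm(R)} holds.
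\end{lem}

\begin{proof}
All $p_n$ are positive because $d_1>0$. Fix $0<\theta<\min\{\delta,1\}$. Since $\delta$ is a growth exponent, Lemma \ref{main} applies with $L=1$. Take $g(z)=z^h$ with $1\le h\le m/2$, so that $S(g;j)=hp_{j-h}$ for $j\ge h$. Summation over dyadic blocks gives
\[
|p_{m-h}-p_m|\ll\frac{P(m)}m\Bigl(\frac hm+\sum_{\nu\ge0}2^{-\nu}\Bigl(\frac{2^\nu h}m\Bigr)^\theta\Bigr)\ll\frac{P(m)}m\Bigl(\frac hm\Bigr)^\theta .
\]

Let $n$ be large. For a suitable constant $K$ we have $\Sigma_{\lfloor n/K\rfloor}\le\Sigma_n/2$, so $p_m\gg P(n)/n$ for some $m\in(n/K,n]$. By the estimate above, $p_i\gg P(n)/n$ for $m-\gamma n\le i\le m$, where $\gamma>0$ is a small constant.

Condition (H$_\delta$) provides a constant $\gamma'>0$ with $\sum_{\gamma'n<k\le\gamma n}d_k\gg n$. Suppose that $p_i\gg P(n)/n$ is known on $[m-\gamma n,m']$ for some $m'\ge m$. Then \eqref{rec} extends it, with a smaller constant, up to $\min\{m'+\gamma'n,n\}$. After a bounded number of steps we reach $i=n$.
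\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Increasing $\theta$ slightly, we may assume $\theta\ne1$. By Lemmas \ref{basic} and \ref{lower} and Theorem \ref{t2}, we have $np_n\asymp P(n)$, and (I$_\theta$) holds.

Take $g$ from \eqref{mean}. Put $\eta_k=|\hat f(k)-1|$ for $k\le n$ and $\eta_k=0$ for $k>n$. Since $|\hat f(k)|\le1$, we have $|[z^m]p(z)g(z)|\le p_m$. As in \cite{zach}, this gives
\[
|S(g;j)|\le d^+\sum_{k\le j}\eta_kp_{j-k}.
\]
Hence the second sum in (I$_\theta$) is at most $d^+\mu_n$.

Any $2y$ of the numbers $\eta_k$ have sum at most $\min\{4y,n\mu_n\}$. Also $p_m/(np_n)\ll(m+1)^{\theta-1}n^{-\theta}$ for $m<n$. Split the first sum in (I$_\theta$) into blocks $y\le j<2y$, and the bound for $\eps_n$ into blocks $y\le n-k+1<2y$. Both quantities are then
\[
\ll\sum_{y=2^\nu\le n}\min\Bigl\{1,\frac{n\mu_n}y\Bigr\}\Bigl(\frac yn\Bigr)^\theta\ll\mu_n^{\min\{\theta,1\}}.
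\]
Finally, $|g(x)|\le1$ on $[0,1]$, so $|g'(x)|\le d^+n\mu_n$ there and $|g(1)-g(e^{-1/n})|\le d^+\mu_n$. The last assertion of the theorem follows because (H$_{d^-}$) holds by Lemma \ref{endpoint}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bn} A.~D. Barbour and B.~Nietlispach. Approximation by the Dickman distribution and quasi-logarithmic combinatorial structures. arXiv:1007.5269.

\bibitem{bp} A.~D. Barbour and A.~P\'osfai. Couplings for irregular combinatorial assemblies. arXiv:1011.0309.

\bibitem{bg} N.~H. Bingham and B.~Gashi. Voronoi means, moving averages, and power series. arXiv:1607.02455.

\bibitem{ghs} A.~Granville, A.~J. Harper, and K.~Soundararajan. Mean values of multiplicative functions over function fields. arXiv:1504.05409.

\bibitem{halasz} G.~Hal\'asz. \"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen. \emph{Acta Math. Acad. Sci. Hungar.}, 19:365--403, 1968.

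\bibitem{hardy} G.~H. Hardy. \emph{Divergent Series}. Clarendon Press, Oxford, 1949.

\bibitem{man02} E.~Manstavi\v cius. Mappings on decomposable combinatorial structures: analytic approach. \emph{Combin. Probab. Comput.}, 11(1):61--78, 2002.

\bibitem{man09} E.~Manstavi\v cius. Strong convergence on weakly logarithmic combinatorial assemblies. arXiv:0903.1051.

\bibitem{pz} R.~E. A.~C. Paley and A.~Zygmund. On some series of functions (1). \emph{Proc. Cambridge Philos. Soc.}, 26:337--357, 1930.

\bibitem{perron} O.~Perron. Die Stabilit\"atsfrage bei Differentialgleichungen. \emph{Math. Z.}, 32:703--728, 1930.

\bibitem{tauber} A.~Tauber. Ein Satz aus der Theorie der unendlichen Reihen. \emph{Monatsh. Math. Phys.}, 8(1):273--277, 1897.

\bibitem{zach} V.~Zacharovas. Voronoi summation formulae and multiplicative functions on permutations. arXiv:1004.3625.

\end{thebibliography}
\end{document}
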